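# Short proofs of the weighted multiplier and transplantation theorems for Laguerre expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Stempak–Trebels multiplier theorem for Laguerre expansions, at full strength. The kernel of the multiplier is written as an orthogonal series whose coefficients are the fractional differences in the hypothesis. Cutting this series in two verifies Hörmander's integral condition. No square functions and no Leibniz formula are needed. We also give an independent short proof of the companion transplantation theorem, for the sharp range of power weights. It uses neither analytic interpolation nor a Laguerre multiplier theorem.

## 1. Introduction

Let $L_k^\alpha$ be the Laguerre polynomials, and put
$$l_k^\alpha(x)=\Big(\frac{k!}{\Gamma(k+\alpha+1)}\Big)^{1/2}e^{-x/2}L_k^\alpha(x),\qquad \mathcal L_k^\alpha(x)=x^{\alpha/2}l_k^\alpha(x).$$
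For $\alpha>-1$ these are orthonormal bases of $L^2(x^\alpha dx)$ and $L^2(dx)$ on $(0,\infty)$, respectively. For a bounded sequence $m$, define $T_m$ by $T_ml_k^\alpha=m_kl_k^\alpha$.

Define $A_j^t$ by $\sum_jA_j^t\zeta^j=(1-\zeta)^{-t-1}$, so that $A_j^t=O((j+1)^t)$. For $s>0$ set
$$\Delta^sm_k=\sum_{j\ge0}A_j^{-s-1}m_{k+j},\qquad 
\|m\|_{2,s}=\|m\|_\infty+\sup_{n\ge1}\Big(\sum_{k=n}^{2n}k^{2s-1}|\Delta^sm_k|^2\Big)^{1/2}.$$

The main theorem of Stempak and Trebels [ST, Theorem 1.1] is the following.

**Theorem A.** *Let $\alpha\ge0$, $s>\alpha+1$, $1<p<\infty$, and*
$$(\alpha+1)\max\{-p/2,-1\}<\gamma-\alpha<(\alpha+1)\min\{p/2,p-1\}.$$
*Then, for all $f\in L^2(x^\alpha dx)$,*
$$\|T_mf\|_{L^p(x^\gamma dx)}\le C\|m\|_{2,s}\|f\|_{L^p(x^\gamma dx)}.$$

Their transplantation theorem [ST, Theorem 4.1] is contained in the next statement.

**Theorem B.** *Let $\alpha,\beta>-1$, $\eta=\min\{\alpha,\beta\}$, $1<p<\infty$, and $-1-\eta p/2<\delta<p-1+\eta p/2$. Then, for all $(c_k)\in\ell^2$,*
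$$\Big\|\sum c_k\mathcal L_k^\beta\Big\|_{L^p(x^\delta dx)}\le C\Big\|\sum c_k\mathcal L_k^\alpha\Big\|_{L^p(x^\delta dx)}.$$

### Previous proofs

The proof of Theorem A in [ST] is the simplest I know of for the full statement. It uses:

- Littlewood–Paley theory for semigroups, and a weighted vector-valued extension of it;
- the square functions $g_1$, $g_\sigma$, $g_\lambda^*$ and weighted maximal inequalities;
- Peyerimhoff's fractional Leibniz formula and embeddings between the sequence spaces;
- interpolation with change of weights.

Later Calderón–Zygmund proofs, such as [NS], treat multipliers of Laplace or Laplace–Stieltjes transform type. The general theory of [DOS, DSY] derives multiplier theorems with an $L^\infty$ Sobolev condition from Gaussian heat kernel bounds. An $L^2$ condition requires an additional Plancherel estimate, and the versions in [DSY, Theorems 3.1 and 3.3] then need empty point spectrum or finite measure. Neither holds here.

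Theorem B is due to Kanjin [K] for $\delta=0$. In [ST] it is proved with $\eta$ replaced by $\min\{\eta,0\}$. The stated range, which is sharp, is due to Garrigós, Harboure, Signes, Torrea and Viviani [G+]. These proofs follow Kanjin's scheme, which combines Laguerre functions of complex order, analytic interpolation and a multiplier theorem.

### What is new

The contribution of this paper is the two proofs.

For Theorem A we cut the sequence $\Delta^sm$, and never multiply $m$ by a cutoff or a convergence factor. This removes the Leibniz formula. The locality of the Laguerre operator identifies the kernel, and orthogonality estimates it. Apart from classical formulas for Laguerre polynomials, we use only the basic scalar Calderón–Zygmund theorem and the Riesz–Thorin theorem. The proof also gives weak type $(1,1)$ for $\gamma=\alpha$ and, with a few more lines, a larger range of weights when $p\ne2$.

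For Theorem B we factor the transplantation operator into a fractional integral, a fractional derivative, and the exponential of an average of the heat semigroup.

Several ingredients are borrowed. The use of Watson's product formula comes from Görlich and Markett [GM]. Series of the form $\sum\Delta^sm_j\,L_j^{\alpha+s}$ and their Parseval formula occur in [GT, GST], and both tools are used in [ST]. Estimating a kernel in $L^2$ on annuli is Hörmander's method [H]. Handling power weights through off-diagonal size estimates goes back to Stein [S1]. The factorization in Section 3 is modelled on the Erdélyi–Kober relations between Hankel transforms. No result of [ST] is used.

### A summation lemma

Throughout, $X,Y$ denote integer powers of $2$, $I_X=(X,2X)$, and $1/p+1/p'=1$. Constants in $\lesssim$ depend only on the fixed parameters.

**Lemma 1.** *Let $d\mu=x^cdx$ on $(0,\infty)$, with norms taken with respect to $\mu$, and let $T$ be bounded on $L^2$. Suppose that for $f\in C_c^\infty(I_Y)$,*
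$$\|Tf\|_{L^p(I_X)}\lesssim\begin{cases}(Y/X)^{b_+}\|f\|_p,&X\ge Y,\\ (Y/X)^{b_-}\|f\|_p,&X\le Y.\end{cases}$$
*Then $\|x^bTf\|_p\lesssim\|x^bf\|_p$ for all $f\in L^2$ and $b_-<b<b_+$.*

*Proof.* By density and Fatou's lemma, the hypothesis holds for $f\in L^2(I_Y)\cap L^p(I_Y)$. Decomposing $f=\sum_Yf1_{I_Y}$ gives
$$X^b\|Tf\|_{L^p(I_X)}\lesssim\sum_Y(Y/X)^{b_\pm-b}\,Y^b\|f\|_{L^p(I_Y)},$$
with $b_+$ for $Y\le X$ and $b_-$ otherwise. The right side is a convolution on $2^{\mathbb Z}$ with a summable sequence. Take $\ell^p$ norms. ∎

## 2. Proof of Theorem A

Assume $\|m\|_{2,s}=1$, and put
$$d=2\alpha+2,\qquad \varepsilon=s-\alpha-1>0,\qquad d\mu=x^{d-1}dx.$$
In this section, norms and the bilinear pairing $\langle\cdot,\cdot\rangle$ refer to $\mu$.

The substitution $x\mapsto x^2$ turns $T_m$ into the operator $T\psi_k=m_k\psi_k$, where $\psi_k(x)=\sqrt2\,l_k^\alpha(x^2)$ is an orthonormal basis of $L^2(\mu)$. With $b=2(\gamma-\alpha)/p$, we must prove
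$$\|x^bTf\|_p\lesssim\|x^bf\|_p\qquad\text{for}\quad -d\min\{\tfrac12,\tfrac1p\}<b<d\min\{\tfrac12,\tfrac1{p'}\}.\tag{1}$$

### Classical formulas

Write $\varphi_j^\beta(r)=e^{-r^2/2}L_j^\beta(r^2)$ for $\beta\ge0$, with $\varphi_{-1}^\beta=0$. We use the following standard facts ([Sz, §5.1] and [DLMF, 18.14.8]):
$$\int_0^\infty\varphi_j^\beta\varphi_k^\beta\,r^{2\beta+1}dr=\tfrac12\Gamma(\beta+1)A_j^\beta\delta_{jk},\qquad 
\varphi_j^{\alpha+s}=\sum_{k\le j}A_{j-k}^{s-1}\varphi_k^\alpha,\tag{2}$$
$$|\varphi_j^\beta|\le A_j^\beta,\qquad (\varphi_j^\beta)'(r)=-r\big(\varphi_j^{\beta+1}(r)+\varphi_{j-1}^{\beta+1}(r)\big).\tag{3}$$
Also $L\psi_k=(4k+d)\psi_k$, where $L=-\partial_x^2-\frac{d-1}x\partial_x+x^2$ is formally symmetric with respect to $\mu$.

Let $\mathcal J(t)=\Gamma(\alpha+\frac12)(2/t)^{\alpha-1/2}J_{\alpha-1/2}(t)$. If $\alpha=0$, this is $\cos t$. If $\alpha>0$, Poisson's integral expresses it as an average of $\cos tu$ over $|u|\le1$. Hence $|\mathcal J|\le1$ and $|\mathcal J'|\le1$.

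For a function $F$ on $(0,\infty)$ and $z=u+iv$ in the upper half-plane, put
$$F_y(z)=F(|z-y|)\,\mathcal J(yv),\qquad 
\tau F(x,y)=\frac{2}{\sqrt\pi\,\Gamma(\alpha+\frac12)}\int_0^\pi F_y(xe^{i\theta})\sin^{2\alpha}\theta\,d\theta.$$
The function $\tau F$ is symmetric in $x,y>0$. Watson's product formula [W], see also [GM], states that
$$\psi_k(x)\psi_k(y)=\tau\varphi_k^\alpha(x,y).\tag{4}$$

Give the half-plane the measure $d\nu=v^{2\alpha}du\,dv$. In polar coordinates about any real point, $d\nu=d\mu(r)\sin^{2\alpha}\theta\,d\theta$. Since $|xe^{i\theta}-y|\ge|x-y|$, the Cauchy–Schwarz inequality gives
$$\int_{|x-y|>R}|\tau F(x,y)|^2d\mu(x)\lesssim\int_{|z-y|>R}|F_y|^2d\nu\lesssim\int_R^\infty|F|^2d\mu.\tag{5}$$

### Step 1. An orthogonal series

Define
$$\kappa=\sum_{j\ge0}\Delta^sm_j\,\varphi_j^{\alpha+s},\qquad K=\tau\kappa.$$
By (2), the terms are orthogonal in $L^2(r^{2s}d\mu)$. For $M=1,2,4,\dots$, the hypothesis and Cauchy–Schwarz give
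$$\sum_{M\le j+1<2M}|\Delta^sm_j|^2\lesssim M^{1-2s},\qquad \sum_{M\le j+1<2M}|\Delta^sm_j|\lesssim M^{1-s}.$$
For $M=1$ we used $|\Delta^sm_0|\lesssim\|m\|_\infty$.

Given a real number $N>0$, write $\kappa=\kappa^\flat+\kappa^\sharp$, where $\kappa^\flat$ contains the terms with $j+1\le N$. In particular $\kappa^\flat=0$ if $N<1$. Apply (2) to $\kappa^\sharp$ and (3) to $\kappa^\flat$, and sum the geometric series in $M$. This shows that the series for $\kappa$ converges in $L^2(r^{2s}d\mu)$, and that
$$\int_0^\infty|\kappa^\sharp|^2r^{2s}d\mu\lesssim N^{-\varepsilon},\qquad 
|\kappa^\flat|\lesssim N^{\alpha+1},\qquad 
|(\kappa^\flat)'(r)|+r|\kappa^\flat(r)|\lesssim rN^{\alpha+2}.\tag{6}$$

Taking $N=R^{-2}$ gives $\int_R^{2R}|\kappa|^2d\mu\lesssim R^{-d}$. Sum this over $R,2R,4R,\dots$ and use (5):
$$\int_{|x-y|>R}|K(x,y)|^2d\mu(x)\lesssim R^{-d}\qquad(y,R>0).\tag{7}$$

### Step 2. $K$ is the kernel of $T$ off the diagonal

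Let $f,g\in C_c^\infty(0,\infty)$ have disjoint supports, and put $a_k=\langle f,\psi_k\rangle\langle g,\psi_k\rangle$. For every $n\ge0$, Parseval's identity gives
$$\sum_k(4k+d)^na_k=\langle L^nf,g\rangle=0,$$
with absolute convergence. Hence $\Phi(\zeta)=\sum a_k\zeta^k$ is smooth on the closed unit disc, and all its derivatives vanish at $\zeta=1$. By Taylor's theorem, the function
$$(1-\zeta)^{-s}\Phi(\zeta)=\sum_j\sigma_j\zeta^j,\qquad \sigma_j=\sum_{k\le j}A_{j-k}^{s-1}a_k,$$
has a bounded second derivative in the open disc. Thus $\sigma_j=O(j^{-2})$.

We have $a_k=\sum_{j\le k}A_{k-j}^{-s-1}\sigma_j$, and both $(\sigma_j)$ and $(A_j^{-s-1})$ are summable. Fubini's theorem therefore gives
$$\langle Tf,g\rangle=\sum_km_ka_k=\sum_j\sigma_j\,\Delta^sm_j.$$
By (2) and (4),
$$\sigma_j=\iint\tau\varphi_j^{\alpha+s}(x,y)f(y)g(x)\,d\mu(y)\,d\mu(x).$$
The series for $\kappa$ converges in $L^2((R,\infty),\mu)$ for every $R>0$. So (5) allows us to sum under the integral:
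$$\langle Tf,g\rangle=\iint K(x,y)f(y)g(x)\,d\mu(y)\,d\mu(x).$$
By (7) and approximation in $L^2$, it follows that for every $f\in L^2$ with bounded support,
$$Tf(x)=\int K(x,y)f(y)\,d\mu(y)\quad\text{for a.e. }x\notin\operatorname{supp}f.\tag{8}$$

### Step 3. Hörmander's condition

Let $y,y'>0$ and $h=|y-y'|>0$. We claim that
$$\int_{|x-y|>2h}|K(x,y)-K(x,y')|\,d\mu(x)\lesssim\int_{|z-y|>2h}|\kappa_y-\kappa_{y'}|\,d\nu\lesssim1.\tag{9}$$
The first inequality follows from polar coordinates, as in (5).

For the second, let $n\ge1$ and $R=2^nh$. The half-annulus $\Omega_n=\{R<|z-y|\le2R\}$ has $\nu(\Omega_n)\lesssim R^d$. If $z\in\Omega_n$ and $t$ lies between $y$ and $y'$, then $r=|z-t|$ satisfies $R/2<r<3R$ and $v\le r$. Split $\kappa$ at $N=\Lambda R^{-2}$, where $\Lambda=2^{n/(\alpha+3)}$.

For the tail, Cauchy–Schwarz and (6) give
$$\int_{\Omega_n}\big(|\kappa^\sharp_y|+|\kappa^\sharp_{y'}|\big)d\nu
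\lesssim R^{d/2}\Big(\int_{R/2}^\infty|\kappa^\sharp|^2d\mu\Big)^{1/2}
\lesssim R^{d/2-s}N^{-\varepsilon/2}=\Lambda^{-\varepsilon/2}.$$
For the finite sum, (6) gives
$$|\partial_t\kappa^\flat_t(z)|\le|(\kappa^\flat)'(r)|+v|\kappa^\flat(r)|\lesssim RN^{\alpha+2},$$
and therefore
$$\int_{\Omega_n}|\kappa^\flat_y-\kappa^\flat_{y'}|\,d\nu\lesssim hR^{d+1}N^{\alpha+2}=2^{-n}\Lambda^{\alpha+2}=\Lambda^{-1}.$$
Both bounds are summable in $n$. This proves (9).

The measure $\mu$ is doubling. The Calderón–Zygmund theorem for doubling measures ([CW, Ch. III], [S2, Ch. I, §5]) says that an $L^2$-bounded operator satisfying (8) and (9) has weak type $(1,1)$ and is bounded on $L^p$ for $1<p\le2$. Our operator has $L^2$ norm at most $1$ and is its own transpose. Hence it is bounded on $L^p(\mu)$ for all $1<p<\infty$.

### Step 4. The weights

We apply Lemma 1. The blocks with $Y/2\le X\le2Y$ are bounded by Step 3.

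Let $X\ge4Y$. Then $|x-y|>X/2$ for $x\in I_X$ and $y\in I_Y$. By (7) and symmetry,
$$\sup_{y\in I_Y}\|K(\cdot,y)\|_{L^2(I_X)}+\sup_{x\in I_X}\|K(x,\cdot)\|_{L^2(I_Y)}\lesssim X^{-d/2}.$$
Let $N_p$ be the norm of the operator $L^p(I_Y)\to L^p(I_X)$ with kernel $K$. Since $\mu(I_X)\approx X^d$, Cauchy–Schwarz gives
$$N_1\lesssim1,\qquad N_2\lesssim(Y/X)^{d/2},\qquad N_\infty\lesssim(Y/X)^{d/2}.$$
By Riesz–Thorin, $N_p\lesssim(Y/X)^{d\min\{1/2,1/p'\}}$.

The blocks with $X\le Y/4$ are the transposes of these, so they satisfy the corresponding bound with $X,Y$ and $p,p'$ interchanged. Lemma 1 now applies with
$$b_+=d\min\{\tfrac12,\tfrac1{p'}\},\qquad b_-=-d\min\{\tfrac12,\tfrac1p\}.$$
This is (1), and Theorem A is proved. ∎

**Remark (a larger range of weights).** Let $X\ge4Y$ and $x\in I_X$. In polar coordinates about $x$, the half-disc $|z|<2Y$ lies in the region where $|r-x|<2Y$ and $\sin\theta\lesssim Y/X$. By Cauchy–Schwarz and Step 1,
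$$\int_{I_Y}|K(x,y)|\,d\mu(y)\lesssim\int_{|z|<2Y}|\kappa_x|\,d\nu\lesssim(Y/X)^{d-1}\int_{|r-x|<2Y}|\kappa|\,d\mu\lesssim(Y/X)^{d-1/2}.$$
Thus $N_\infty\lesssim(Y/X)^{d-1/2}$. Using this in Step 4 proves Theorem A in the range
$$-1+\tfrac14(2-p)_+<\gamma<(\alpha+1)p-1-\tfrac14(p-2)_+.$$

## 3. Proof of Theorem B

This section is independent of Section 2. Norms and pairings now refer to Lebesgue measure. Put $b=\delta/p$, and let $U$ be the unitary operator with $U\mathcal L_k^\alpha=\mathcal L_k^\beta$. We must prove
$$\|x^bUf\|_p\lesssim\|x^bf\|_p\qquad\text{for } f\in L^2,\quad -\tfrac1p-\tfrac\eta2<b<\tfrac1{p'}+\tfrac\eta2.\tag{10}$$
The transpose of $U$ is $U^{-1}$, and the range in (10) is invariant under $(p,b)\mapsto(p',-b)$. So we may assume $\eta=\alpha<\beta$. The range grows with $\eta$, so by composing finitely many steps we may also assume
$$\beta=\alpha+2a,\qquad 0<a<1.$$

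### Step 1. The factorization

For functions on $\mathbb R$, define
$$Pg(x)=\frac1{\Gamma(a)}\int_0^\infty e^{-t/2}g(x-t)\,t^{a-1}dt,\qquad 
Dg(x)=\frac a{\Gamma(1-a)}\int_0^\infty\frac{g(x)-e^{-t/2}g(x+t)}{t^{1+a}}\,dt.$$
These are the Fourier multipliers $(\frac12+i\xi)^{-a}$ and $(\frac12-i\xi)^a$. They preserve the Schwartz class, and on it $P^tD=I$, where $P^t$ is the transpose of $P$.

The symbol of $PD$ is $e^{-2ia\arctan2\xi}$. By Mikhlin's theorem on the line, $PD$ is bounded on $L^p(\mathbb R)$. Its convolution kernel is $O(1/|x|)$ away from $0$, because the derivative of the symbol is integrable.

Put $e_k^\lambda=e^{-x/2}L_k^\lambda$, and let $x_+^\lambda$ be $x^\lambda$ for $x>0$ and $0$ otherwise. The classical fractional integrals of Laguerre polynomials [DLMF, 18.17.14–15] state that, for $\lambda>-1$,
$$P(x_+^\lambda e_k^\lambda)=\frac{\Gamma(k+\lambda+1)}{\Gamma(k+\lambda+a+1)}\,x_+^{\lambda+a}e_k^{\lambda+a},\qquad 
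P^te_k^{\lambda+a}=e_k^\lambda.\tag{11}$$

Let $w(x)=x_+^{\alpha+a}$. For $f\in C_c^\infty(0,\infty)$, put
$$F=x^{-\alpha/2}f,\qquad Vf=x^{-\beta/2}P(w\,DF)\quad(x>0).$$
The function $DF$ is bounded and vanishes for large $x$. Hence $Vf=O(x^{\beta/2}e^{-x/2})$, and $Vf\in L^2$. By (11) and $P^tD=I$,
$$\int_0^\infty Vf\,x^{\beta/2}e_k^\beta\,dx=\int_0^\infty DF\,x^{\alpha+a}e_k^{\alpha+a}\,dx
=\frac{\Gamma(k+\alpha+a+1)}{\Gamma(k+\alpha+1)}\int_0^\infty F\,x^\alpha e_k^\alpha\,dx.$$
After normalization this says
$$\langle Vf,\mathcal L_k^\beta\rangle=\rho_k^{-1}\langle f,\mathcal L_k^\alpha\rangle,\qquad 
\rho_k=\frac{\sqrt{\Gamma(k+\alpha+1)\Gamma(k+\alpha+2a+1)}}{\Gamma(k+\alpha+a+1)}.$$

Integrating the formula $(\log\Gamma)''(x)=\int_0^\infty te^{-xt}(1-e^{-t})^{-1}dt$ twice gives
$$\log\rho_k=\int_0^\infty e^{-kt}d\omega(t),\qquad 
d\omega(t)=\frac{e^{-(\alpha+1)t}(1-e^{-at})^2}{2t(1-e^{-t})}\,dt.\tag{12}$$
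The measure $\omega$ is positive and finite, so $1\le\rho_k\le\rho_0$. Thus $V$ extends boundedly to $L^2$, and
$$U=VM,\qquad\text{where } M\mathcal L_k^\alpha=\rho_k\mathcal L_k^\alpha.$$
It remains to prove (10) for $V$ and for $M$.

### Step 2. The operator $V$

We apply Lemma 1. Let $f\in C_c^\infty(I_Y)$.

For $u<Y/2$ we have $|DF(u)|\lesssim Y^{-1-a}\|F\|_1\lesssim Y^{-1-\beta/2}\|f\|_1$. Also $Pw(x)\lesssim x^\beta$. Therefore
$$|Vf(x)|\lesssim Y^{-1}(x/Y)^{\beta/2}\|f\|_1\qquad(0<x<Y/2).\tag{13}$$

For $x>Y/2$, we commute $w$ with $D$. By the definition of $D$, we have $w\,DF=D(wF)+h$, where
$$h(u)=\frac a{\Gamma(1-a)}\int_u^\infty\frac{w(y)-w(u)}{(y-u)^{1+a}}\,e^{-(y-u)/2}F(y)\,dy.$$
Note that $wF=x^{\beta/2}f$. Discard the exponentials in $Ph$ and use the homogeneity of $w$. This gives
$$x^{\beta/2}|Vf(x)|\lesssim|PD(wF)(x)|+Y^{\beta/2}\int_{I_Y}E(x/y)\,|f(y)|\,\frac{dy}y,\tag{14}$$
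where
$$E(t)=\int_{-\infty}^{\min\{t,1\}}(t-u)^{a-1}\frac{|1-w(u)|}{(1-u)^{1+a}}\,du.$$

Only $t>1/4$ occurs in (14). The part $u<1/8$ of this integral is $O(t^{a-1})$, since $\alpha+a>-1$. On the remaining part, $|1-w(u)|\lesssim1-u$. There we use $1-u\ge1-t$ if $t<1$, and $t-u\ge t-1$ if $t>1$. We obtain
$$E(t)\lesssim(1-t)^{-a}\quad(\tfrac14<t<1),\qquad E(t)\lesssim(t-1)^{a-1}\quad(t>1).$$

In particular, $E$ is integrable on $(1/4,4)$. Now (14), Young's inequality for multiplicative convolution, and the $L^p$ bound for $PD$ give
$$\|Vf\|_{L^p(Y/2,\,4Y)}\lesssim\|f\|_p.\tag{15}$$
For $x>4Y$, (14) and the kernel bound for $PD$ give
$$|Vf(x)|\lesssim x^{-1}(Y/x)^{\beta/2}\big(1+(x/Y)^a\big)\|f\|_1\lesssim x^{-1}(Y/x)^{\alpha/2}\|f\|_1.\tag{16}$$

Since $\|f\|_1\le Y^{1/p'}\|f\|_p$, the estimates (13), (15) and (16) give the hypothesis of Lemma 1 with
$$b_+=\tfrac1{p'}+\tfrac\alpha2,\qquad b_-=-\tfrac1p-\tfrac\beta2.$$
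As $\beta>\alpha$, this proves (10) for $V$.

### Step 3. The operator $M$

For $0<r<1$, let $W_r\mathcal L_k^\alpha=r^k\mathcal L_k^\alpha$. By (12),
$$M=\exp\Big(\int_0^\infty W_{e^{-t}}\,d\omega(t)\Big).$$
Since $\omega$ is finite, Minkowski's inequality and the exponential series reduce (10) for $M$ to (10) for $W_r$, uniformly in $r$. This semigroup bound is well known, and we include a proof.

Put $c=(1+r)/2$ and $\lambda=c/(1-r)$. By the Hille–Hardy formula [Sz, (5.1.15)], the kernel of $W_r$ is
$$\frac{(xy)^{\alpha/2}e^{-\lambda(x+y)}}{(1-r)^{\alpha+1}}\sum_{n\ge0}\frac{\big(rxy/(1-r)^2\big)^n}{n!\,\Gamma(n+\alpha+1)}.$$
Since $r\le c^2$ and $\frac12<c<1$, this kernel is $\lesssim\lambda H(\lambda x,\lambda y)$, where
$$H(x,y)=(xy)^{\alpha/2}e^{-x-y}\sum_{n\ge0}\frac{(xy)^n}{n!\,\Gamma(n+\alpha+1)}.$$
By dilation invariance, it suffices to bound the single operator with kernel $H$.

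Let $-1-\alpha/2<\theta<\alpha/2$, and put $q=\alpha/2-\theta\in(0,\alpha+1)$. Termwise integration and the beta integral give
$$\int_0^\infty H(x,y)y^\theta dy=\frac{x^{\alpha/2}}{\Gamma(q)}\int_0^1e^{-xu}u^{q-1}(1-u)^{\alpha-q}du\lesssim x^\theta.\tag{17}$$

Take $\theta=-b-1/p$. By the range in (10), both $\theta$ and $-1-\theta$ are admissible in (17). Hölder's inequality and (17) give
$$x^{bp}\Big|\int H(x,y)f(y)\,dy\Big|^p\lesssim x^{-1-\theta}\int H(x,y)\,y^{-\theta(p-1)}|f(y)|^p\,dy.$$
Integrate in $x$, using the symmetry of $H$ and (17) with exponent $-1-\theta$. The result is
$$\lesssim\int y^{-1-\theta p}|f(y)|^pdy=\|y^bf\|_p^p.$$
This proves (10) for $M$, and Theorem B follows. ∎
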